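\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{bm}
\usepackage{booktabs}
\usepackage{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\LVC}{\operatorname{LVC}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{{\bm\theta}}
\newcommand{\xhdr}[1]{\vspace{2mm}\noindent{\bf #1}}

\title{Sample Complexity of Uniform Estimation\\ under Product Distributions}
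\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many samples does it take to estimate the probabilities of all events in a family, to accuracy $\eps$ and with confidence $1-\gamma$, under an unknown product distribution on $d$ coordinates? The task is possible exactly when the family has finite \emph{linear VC dimension} $g$. At constant confidence the known bounds were $\Omega(gd/\eps^2)$ and $O(gd^2/\eps^2)$, and \citet{HMS2026} asked for the optimal dependence on the parameters.

We show that the product of the empirical marginals needs only $O\big((g\,d^{2-1/(g+1)}+\log(1/\gamma))/\eps^2\big)$ samples, and that in the worst case every estimator needs $\Omega\big((g\,d^{2-1/g}+\log(1/\gamma))/\eps^2\big)$. The bounds agree up to a universal constant for $g\ge\sqrt{\log d}$. For $g\ge\log d$ the sample complexity is therefore $\Theta\big((gd^2+\log(1/\gamma))/\eps^2\big)$. A separate construction shows that for $g=1$ it is $\Theta\big((d^{3/2}+\log(1/\gamma))/\eps^2\big)$. In particular, for every fixed $g$ the exponent of $d$ lies strictly between $1$ and $2$.
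\end{abstract}

\section{Introduction}\label{sec:intro}

Uniform estimation is the statistical step behind most guarantees for optimizing from data. A learner sees $m$ independent samples from an unknown distribution $P$ and must estimate $P(F)$ for all events $F$ in a family $\cF$ at once. If $P$ is arbitrary, this requires finite VC dimension. If $P=P_1\times\cdots\times P_d$ has independent coordinates, the learner can recombine the coordinates of different samples and use the \emph{empirical product distribution} $\widehat P=\widehat P_1\times\cdots\times\widehat P_d$. Many families of infinite VC dimension then become estimable, including monotone sets and convex sets. This is one reason why rich classes of mechanisms can be learned when agents have independent values \citep{CD2017,GHTZ2021,SLW2026}.

The parameter that governs this setting is the linear VC dimension $g$, the size of the largest shattered set that lies on one axis-parallel line \citep{LM2019,CM2024,HMS2026}. The standard analysis is a hybrid argument. It replaces $P_i$ by $\widehat P_i$ one coordinate at a time and loses $O(\sqrt{g/m})$ at each step. The resulting sample bound is
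\[
O\!\left(\frac{d^2}{\eps^2}\Big(g+\log\frac1\gamma\Big)\right).
\]

The factor $d^2$ comes from adding $d$ errors as though they all had the same sign. In important special cases they do not: on finite domains and for strongly monotone problems, the sample complexity is linear in $d$ up to logarithms \citep{GHTZ2021}. The finite-domain bound gives $\Omega(gd/\eps^2)$ for $g\ge2$, and to our knowledge no superlinear lower bound was known. \citet[Question~7]{HMS2026} ask for the tightest bounds in terms of $d,g,\eps$ and $\gamma$, and they single out the dependence on $d$. Their question also covers weakly dependent distributions. This paper concerns the product case:
\begin{quote}
\emph{Must the estimation errors of independent coordinates add up, and if not, how much do they cancel?}
\end{quote}

The errors cancel partially, and the amount of cancellation depends on $g$. The exponent of $d$ is $3/2$ for $g=1$ and tends to $2$ as $g$ grows.

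\subsection{Our Results and Techniques}

Our bounds appear in Table~\ref{tab:results}. The upper bound uses a form of localization, an idea that \citet{SLW2026} use to learn second-best bilateral trade, where there are two coordinates and the relevant functions are monotone.

\xhdr{Localized transfer.}
\citet{SLW2026} pass from $\widehat P$ to $P$ one marginal at a time, and they \emph{localize} each step: a function of small mean is charged an error proportional to the square root of that mean. Our events are not small, so we first create something small. On each line we split a section of $F$ into a coarse representative and a remainder of mass at most $\delta$. The remainders are transferred at the localized price $\sqrt{g\delta/m}$ per coordinate. The coarse parts have only $O(\delta^{-g})$ degrees of freedom per line, and we show that their errors add in squares. This holds even though the representatives differ from line to line.

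\xhdr{Rare blocks and mixing.}
The multiplicative lower bounds of \citet{SLW2026} use the fact that a separation keeps its relative size inside a block of small probability. Our construction has a similar feature. A box $A_1\times\cdots\times A_d$ may be very rare, but the relative errors of its $d$ sides accumulate without cancellation. A random union of many such boxes has constant probability and inherits their relative separation. We choose the sides so that taking unions keeps the linear VC dimension at most $g$.

\begin{table}[t]
\centering
\caption{Worst-case sample complexity for linear VC dimension $g$. Here $L=\log(1/\gamma)$, and all hidden constants are universal. The lower bounds assume $\eps\le10^{-4}$ and $\gamma\le1/3$.}
\label{tab:results}
\vspace{2mm}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lcc}
\toprule
\textbf{Regime} & \textbf{Upper Bound} [Thm.~\ref{thm:upper}] & \textbf{Lower Bound} [Thms.~\ref{thm:lower}, \ref{thm:one}]\\
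\midrule
$g=1$ & $O\big((d^{3/2}+L)/\eps^2\big)$ & $\Omega\big((d^{3/2}+L)/\eps^2\big)$\\
$g\ge2$ & $O\big((g\,d^{2-1/(g+1)}+L)/\eps^2\big)$ & $\Omega\big((g\,d^{2-1/g}+L)/\eps^2\big)$\\
$g\ge\sqrt{\log d}$ & $O\big((g\,d^{2-1/(g+1)}+L)/\eps^2\big)$ & $\Omega\big((g\,d^{2-1/(g+1)}+L)/\eps^2\big)$\\
$g\ge\log d$ & $O\big((g\,d^{2}+L)/\eps^2\big)$ & $\Omega\big((g\,d^{2}+L)/\eps^2\big)$\\
\bottomrule
\end{tabular}
\end{table}

\xhdr{Arbitrary linear VC dimension.}
The empirical product distribution improves on the hybrid bound in two ways. The leading term is smaller by the factor $d^{1/(g+1)}$, and the confidence term no longer depends on $d$. For closed convex sets in $\R^d$, which have $g=2$, the bound drops from $O(d^2\log(1/\gamma)/\eps^2)$ to $O((d^{5/3}+\log(1/\gamma))/\eps^2)$. The lower bound applies to all estimators. It rules out every bound of the form $C(g,\eps,\gamma)\,d^{a}$ with a fixed exponent $a<2$.

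\xhdr{Linear VC dimension one.}
Even when the sections on every line form a chain, $\Omega(d^{3/2}/\eps^2)$ samples may be necessary. This matches the upper bound.

\xhdr{The remaining gap.}
For $2\le g<\sqrt{\log d}$ our bounds differ by a factor of order at most $d^{1/(g(g+1))}$, and we do not determine the exact exponent. The uncertainty amounts to one unit of $g$, because the upper bound at $g$ matches the lower bound at $g+1$. If each line is allowed a single exceptional section, the upper bound is tight for every $g$ (Corollary~\ref{cor:near}).

\subsection{Related Work}

\xhdr{Estimation and learning in product spaces.}
\citet{CD2017} introduced the hybrid argument for learning multi-item auctions. \citet{LM2019} used a dimension essentially equivalent to the linear VC dimension in the symmetric setting, and \citet{CM2024} built a theory of high-arity learning around such dimensions. \citet{AT2026} prove uniform laws for the more permissive $\mathrm{VC}_k$ dimension under other sampling models. The closest work is \citet{HMS2026}. They characterize uniform estimability for weakly dependent distributions. For product distributions they give the hybrid bound above, the lower bound $\Omega((g+\log(1/\gamma))/\eps^2)$, and an example that needs $\Omega(d/\eps)$ samples. \citet{GHTZ2021} obtain the rate $dk/\eps^2$ for marginals supported on $k$ points by tensorizing the Hellinger distance, a tool we use for the confidence term.

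\xhdr{Sources of the techniques.}
Besides \citet{SLW2026}, we borrow from several areas. Lemma~\ref{lem:localize} adapts the chaining in the discrepancy bound of \citet{Matousek1995}. It uses \v Sid\'ak's inequality as in \citet{Giannopoulos1997} and projects a Gaussian onto a convex body as in \citet{Rothvoss2017}. Its tradeoff is close in spirit to the entropy bound for convex hulls of \citet{BP1990}. The random sample weights in Lemma~\ref{lem:confidence} are a variant of the Bayesian bootstrap \citep{Rubin1981}. Lemma~\ref{lem:flats} is a soft-covering argument in the style of \citet{Wyner1975}, and Section~\ref{sec:one} uses dithering \citep{Roberts1962}.

\section{Preliminaries}\label{sec:prelim}

Let $X=X_1\times\cdots\times X_d$ be a product of measurable spaces, and let $\cF$ be a family of events. For $i\in[d]$ and $x_{-i}\in\prod_{j\ne i}X_j$, the \emph{section} of $F$ on the line $(i,x_{-i})$ is
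\[
F_{i,x_{-i}}:=\{y\in X_i:(y,x_{-i})\in F\}.
\]
The \emph{section class} of this line is $\{F_{i,x_{-i}}:F\in\cF\}$. The linear VC dimension $\LVC(\cF)$ is the largest VC dimension of a section class. Different lines may have unrelated section classes. Throughout, $d,g\ge1$ are integers and logarithms are natural.

\xhdr{Estimation model.}
An estimator receives $m$ independent samples from a product distribution $P$ and outputs numbers $\widehat p(F)$ for $F\in\cF$. It may be randomized. It is \emph{$(\eps,\gamma)$-accurate} if, for every product distribution $P$,
\[
\Pr\Big[\sup_{F\in\cF}|\widehat p(F)-P(F)|\le\eps\Big]\ge1-\gamma .
\]
We write $m^*(d,g,\eps,\gamma)$ for the least $m$ such that every family with $\LVC(\cF)\le g$, on every product of $d$ spaces, has an $(\eps,\gamma)$-accurate estimator. This quantity is nondecreasing in $g$.

We take $\cF$ to be countable, so that suprema are measurable. By dominated convergence, adding pointwise limits of sequences from $\cF$ does not change the error of $\widehat P$. This covers, for example, all closed convex sets. The families in our lower bounds are finite.

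\xhdr{Covering numbers and Gaussian inequalities.}
We use the following published results.

\begin{lemma}[\citealp{Haussler1995}]\label{lem:haussler}
Let $\mathcal C$ be a class of subsets of a finite set $Y$ with VC dimension at most $g$, and let $\rho\in(0,1]$. There is a subclass of size at most $e(g+1)(2e/\rho)^g\le(30/\rho)^g$ such that every $A\in\mathcal C$ satisfies $|A\triangle A'|\le\rho|Y|$ for some $A'$ in the subclass.
\end{lemma}

\begin{lemma}\label{lem:gauss}
Let $G$ be a standard Gaussian vector in $\R^n$.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item \citep{Sidak1967} For countably many slabs $K_j=\{y:|\langle y,h_j\rangle|\le t_j\}$, we have $\Pr[G\in\bigcap_jK_j]\ge\prod_j\Pr[G\in K_j]$.
\item \citep{Maurey1991} For a closed set $K$ of positive Gaussian measure, $\E\exp(\dist(G,K)^2/4)\le1/\Pr[G\in K]$. In particular, $\E\dist(G,K)^2\le4\log(1/\Pr[G\in K])$.
\item \citep[Theorem~5.5]{BLM2013} If $f$ is $M$-Lipschitz, then $\E e^{\lambda(f(G)-\E f(G))}\le e^{\lambda^2M^2/2}$ for all $\lambda$.
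\end{enumerate}
\end{lemma}

\xhdr{The one-coordinate lower bound.}
The next bound is classical; see \citet{HMS2026}. Appendix~\ref{app:baseline} gives a short proof for our parameter range.

\begin{lemma}\label{lem:baseline}
For $\eps\in(0,10^{-4}]$ and $\gamma\in(0,1/3]$, we have $m^*(d,g,\eps,\gamma)=\Omega\big((g+\log(1/\gamma))/\eps^2\big)$.
\end{lemma}

\section{Uniform Estimation with Arbitrary Linear VC Dimension}\label{sec:general}

\subsection{Upper Bound}\label{ssec:upper}

\xhdr{The estimator.}
Let $\widehat P_i$ be the empirical distribution of the $i$-th coordinates of the $m$ samples. The estimator outputs $\widehat P(F)$, where $\widehat P=\widehat P_1\times\cdots\times\widehat P_d$. It does not need to know $g$. We assume that $m$ is even, discarding one sample if necessary.

\xhdr{Localization on one line.}
After symmetrization, the sampling noise in one coordinate is a vector $\sigma$ of random signs, and the sections on a line become a set $V$ of vectors. The first lemma extracts from $\sigma$ a centered part $\xi(\sigma)$ whose squared norm does not grow with $m$. What is left acts on $V$ as if all sections had mass $\delta$.

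\begin{lemma}\label{lem:localize}
Let $V\subset\R^m$ and $R>0$. Suppose that, for every $\rho\in(0,1]$, the set $V$ is covered by at most $\rho^{-g}$ Euclidean balls of radius $R\sqrt\rho$. Then for every $\delta\in(0,1]$ there is a map $\xi:\{\pm1\}^m\to\R^m$ such that, for uniform $\sigma$,
\[
\E\,\xi(\sigma)=0,\qquad \E\|\xi(\sigma)\|_2^2\le15\,\delta^{-g},
\]
and $|\langle\sigma-\xi(\sigma),v\rangle|\le12R\sqrt{g\delta}$ for all $\sigma\in\{\pm1\}^m$ and all $v\in V$.
\end{lemma}

\xhdr{Transfer across all coordinates.}
Let $\Gamma:=[m]\times\{\pm1\}$. In each coordinate, $\Gamma$ indexes the $m$ sample values and $m$ ghost values. Call an array $w=(w_{ir})_{i\in[d],r\in[m]}$ \emph{admissible} if $0\le w_{ir}\le2/m$ and $\sum_rw_{ir}=1$ for all $i$. For signs $\sigma=(\sigma_{ir})$ and $t\in[-1,1]$, define a product distribution $Q^t$ on $\Gamma^d$ by
\begin{equation}\label{eq:path}
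Q_i^t(r,b):=\frac{w_{ir}\,(1+tb\sigma_{ir})}2 .
\end{equation}
The endpoints $Q^1$ and $Q^{-1}$ play the roles of the sample and the ghost sample. For a family $\cG$ of subsets of $\Gamma^d$, put
\[
Z_\cG(w,\sigma):=\max_{F\in\cG}\big|Q^1(F)-Q^{-1}(F)\big| .
\]
The hybrid argument changes the marginals in turn, so its $d$ errors are measured under $d$ different distributions. The path \eqref{eq:path} changes all marginals together. At each time the $d$ parts extracted by Lemma~\ref{lem:localize} live on one probability space, and there they are orthogonal.

\begin{lemma}\label{lem:transfer}
If $\LVC(\cG)\le g$, then for every admissible $w$ and every $\delta\in(0,1]$, uniform signs $\sigma$ satisfy
\[
\E_\sigma Z_\cG(w,\sigma)\le22\sqrt{\frac{d\,\delta^{-g}}m}+288\,d\sqrt{\frac{g\delta}m}.
\]
\end{lemma}

\xhdr{From expectation to high probability.}
The bounded-differences inequality over the $dm$ sample values would give a confidence term $d\log(1/\gamma)$. The weights $w$ let us avoid the factor $d$. We randomize them so that a value can be swapped with its ghost continuously, by passing through weight zero. The error then becomes a Lipschitz function of a Gaussian vector.

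A \emph{pullback} of $\cF$ is a family $\{z^{-1}(F):F\in\cF\}$, where $z:\Gamma^d\to X$ applies a map $z_i:\Gamma\to X_i$ in each coordinate.

\begin{lemma}\label{lem:confidence}
Let $m$ be even. Suppose that $\E_\sigma Z_\cG(w,\sigma)\le B$ for every pullback $\cG$ of $\cF$ and every admissible $w$. Then for every product distribution $P$, with probability at least $1-\gamma$,
\[
\sup_{F\in\cF}|\widehat P(F)-P(F)|\le B+11\sqrt{\frac{\log(1/\gamma)}m}.
\]
\end{lemma}

If a pullback shatters a set on a line, then $z$ maps that set injectively to a set on a line that $\cF$ shatters. So pullbacks have linear VC dimension at most $\LVC(\cF)$. Now take $\delta=d^{-1/(g+1)}$ in Lemma~\ref{lem:transfer}, which makes $d\,\delta^{-g}=d^2\delta=d^{2-1/(g+1)}$. Lemma~\ref{lem:confidence} then gives the upper bound.

\begin{theorem}\label{thm:upper}
Let $\LVC(\cF)\le g$, let $m$ be even, and let $\gamma\in(0,1)$. For every product distribution $P$, with probability at least $1-\gamma$,
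\[
\sup_{F\in\cF}|\widehat P(F)-P(F)|\le310\sqrt{\frac{g\,d^{2-1/(g+1)}}m}+11\sqrt{\frac{\log(1/\gamma)}m}.
\]
Hence, for all $\eps,\gamma\in(0,1)$,
\[
m^*(d,g,\eps,\gamma)=O\!\left(\frac{g\,d^{2-1/(g+1)}+\log(1/\gamma)}{\eps^2}\right).
\]
\end{theorem}

\subsection{Lower Bound}\label{ssec:lower}

Learning a product distribution on $[k]^d$ in total variation takes $\Omega(dk/\eps^2)$ samples. We show that a family of linear VC dimension $g$ can be equally hard with an alphabet as large as $k\approx g\,d^{1-1/g}$.

\xhdr{The hard distributions.}
Let $k$ be even. For functions on $[k]$ or $[k]^d$, means, inner products and the norm $\|\cdot\|$ refer to $L^2$ of the uniform distribution. A function $\theta:[k]\to\{\pm1\}$ is \emph{balanced} if its mean is zero. A set $\Theta$ of balanced functions is \emph{large} if it contains at least half of them. For $n\le d$ and $\bt=(\theta_1,\ldots,\theta_n)\in\Theta^n$, the hard distribution has density $\prod_{i\le n}(1+\eta\theta_i(x_i))$ for a small $\eta$. To first order, it differs from the uniform distribution in the direction of the \emph{score}
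\[
S_\bt(x):=\frac1{\sqrt n}\sum_{i=1}^n\theta_i(x_i).
\]
Under the uniform distribution the summands are independent signs, so $\|S_\bt\|=1$ and $\|S_\bt^2\|\le\sqrt3$. A family is hard as soon as mixtures of its events approximate all the scores.

\begin{lemma}\label{lem:testing}
Let $k\ge100$ be even, let $1\le n\le d$, let $\Theta$ be large, and let $a\in\R$ and $\kappa\ne0$. Let $\cF$ be a family of subsets of $[k]^d$. Suppose that for each $\bt\in\Theta^n$ there is a convex combination $f_\bt$ of indicators of members of $\cF$ whose average $\bar f_\bt$ over the last $d-n$ coordinates satisfies
\[
\|\bar f_\bt-a-\kappa S_\bt\|\le|\kappa|/10 .
\]
Then, for $\eps\le|\kappa|/10$, every $(\eps,1/3)$-accurate estimator for $\cF$ uses $m\ge\kappa^2nk/(3000\,\eps^2)$ samples.
\end{lemma}

\xhdr{The hard family.}
Let $\cH$ be a class of subsets of $[k]$. An \emph{$\cH$-box} is a set $H_1^c\times\cdots\times H_d^c$ with $H_i\in\cH$, where $H^c=[k]\setminus H$. Let $\cF_\cH$ consist of the complements of all unions of $\cH$-boxes. Every section of such a set is an intersection of members of $\cH$, where the empty intersection is $[k]$. Set
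\[
\beta:=\frac1{200\sqrt d}.
\]
We say that $\cH$ \emph{represents} a balanced $\theta$ if some nonnegative combination $u_\theta$ of the indicators $\one_{H^c}$, $H\in\cH$, has mean one and satisfies
\[
\|u_\theta-1-\beta\theta\|\le\beta/50 .
\]
In words, a random side can be made to lean toward $\theta$ by the amount $\beta$. The product $\prod_iu_{\theta_i}(x_i)$ is then a nonnegative combination of boxes, and we use it as the intensity of a random union.

\begin{lemma}\label{lem:boxes}
If $\cH$ represents every member of $\Theta$, then for each $\bt\in\Theta^d$ there is a convex combination $f_\bt$ of indicators of members of $\cF_\cH$ such that
\[
\|f_\bt-e^{-1}-\kappa S_\bt\|\le|\kappa|/10,\qquad\text{where }\kappa=-\frac1{200e}.
\]
\end{lemma}

It remains to find a class $\cH$ on a large alphabet that represents most directions and whose intersections have small VC dimension. We use the hyperplanes of $\Fq^g$, restricted to $k$ random points, with $q$ of order $d^{1/g}$.

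\begin{lemma}\label{lem:flats}
Let $g\ge3$ and $d\ge110^6$. There are an even integer $k\ge g\,d^{1-1/g}$, a class $\cH$ of subsets of $[k]$, and a large set $\Theta$, such that $\cH$ represents every member of $\Theta$ and $\LVC(\cF_\cH)\le g$. Moreover, each section class of $\cF_\cH$ has VC dimension at most $g-1$ once the set $[k]$ is deleted from it.
\end{lemma}

For $d\ge110^6$, the three lemmas with $n=d$ give $m^*=\Omega(dk/\eps^2)=\Omega(g\,d^{2-1/g}/\eps^2)$ whenever $\eps\le10^{-4}<1/(2000e)$. Lemma~\ref{lem:baseline} gives the same bound for smaller $d$, after a change of the universal constant, and it supplies the confidence term.

\begin{theorem}\label{thm:lower}
For all $g\ge3$, $d\ge1$, $\eps\in(0,10^{-4}]$ and $\gamma\in(0,1/3]$,
\[
m^*(d,g,\eps,\gamma)=\Omega\!\left(\frac{g\,d^{2-1/g}+\log(1/\gamma)}{\eps^2}\right).
\]
\end{theorem}

Theorem~\ref{thm:one} below extends this bound to $g=1$ and $g=2$. The leading terms of the two bounds have ratio $d^{1/(g(g+1))}$, which is at most $e$ when $g\ge\sqrt{\log d}$. When $g\ge\log d$, both leading terms are within a factor $e$ of $gd^2$.

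\section{Uniform Estimation with Linear VC Dimension One}\label{sec:one}

For $g=1$, Theorem~\ref{thm:upper} gives the exponent $3/2$. The matching construction uses only threshold sections, but the order of the points changes from line to line.

Assume $d\ge402$. Let $n$ be the largest even integer below $d$, and let $k$ be the smallest even integer with $k\ge5\sqrt n$. Then $n\ge400$ and $100\le k\le6\sqrt n$. Let $\Theta$ be the set of all balanced functions. For $x\in[k]^d$ and $\bt\in\Theta^n$, define
\[
U(x):=(x_1+\cdots+x_d)\bmod k\ \in\{0,\ldots,k-1\},\qquad
T_\bt(x):=\frac k2+\frac12\sum_{i=1}^n\theta_i(x_i),
\]
and let $F_\bt:=\{x:U(x)<T_\bt(x)\}$. The dither $U$ is uniform and does not depend on $\bt$. Along one line the threshold $T_\bt$ moves by at most one unit, so the section stays an initial segment in the order given by $U$. Over the whole space the threshold moves by about $\sqrt n$ units, which is a constant fraction of the range of $U$.

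\begin{lemma}\label{lem:dither}
The family $\{F_\bt:\bt\in\Theta^n\}$ has linear VC dimension at most one. For $\kappa=\sqrt n/(2k)\in[1/12,1/10]$, the average $\bar f_\bt$ of $\one_{F_\bt}$ over the last $d-n$ coordinates satisfies $\|\bar f_\bt-\frac12-\kappa S_\bt\|\le\kappa/10$.
\end{lemma}

Lemma~\ref{lem:testing} now gives $m^*=\Omega(nk/\eps^2)=\Omega(d^{3/2}/\eps^2)$. As before, Lemma~\ref{lem:baseline} covers $d<402$ and the confidence term.

\begin{theorem}\label{thm:one}
For all $d\ge1$, $\eps\in(0,10^{-4}]$ and $\gamma\in(0,1/3]$,
\[
m^*(d,1,\eps,\gamma)=\Theta\!\left(\frac{d^{3/2}+\log(1/\gamma)}{\eps^2}\right).
\]
By monotonicity in $g$, the bound of Theorem~\ref{thm:lower} also holds for $g\in\{1,2\}$.
\end{theorem}

Finally, call a family \emph{nearly $g$-dimensional} if each of its section classes has VC dimension at most $g$ after at most one set is deleted. For these families the bounds match in every regime.

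\begin{corollary}\label{cor:near}
For all $d,g\ge1$, $\eps\in(0,10^{-4}]$ and $\gamma\in(0,1/3]$, the worst-case sample complexity of nearly $g$-dimensional families is
\[
\Theta\!\left(\frac{g\,d^{2-1/(g+1)}+\log(1/\gamma)}{\eps^2}\right).
\]
\end{corollary}

\clearpage
\appendix

\section{Proofs for Section~\ref{sec:general}}

\subsection{Proof of Lemma~\ref{lem:localize}}

\begin{proof}
Rescale $V$ so that $R=1$. For $j\ge0$ put $r_j:=2^{-j}\sqrt\delta$. Let $N_j$ be the set of centers of a cover of $V$ by at most $4^{jg}\delta^{-g}$ balls of radius $r_j$, each of which meets $V$. For $j\ge1$, every center in $N_j$ is within $r_j+r_{j-1}=3r_j$ of some center in $N_{j-1}$. Choose one such center as its parent, and let $D_j$ be the set of differences between the centers in $N_j$ and their parents. Then $|D_j|\le4^{jg}\delta^{-g}$, and every $h\in D_j$ has $\|h\|_2\le3r_j$.

Let $\Pi$ be the orthogonal projection onto the orthogonal complement of $\operatorname{span}(N_0)$. Set $\tau_j:=\sqrt{2jg\log8}$ and
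\[
K:=\big\{y\in\R^m:\ |\langle y,\Pi h\rangle|\le3r_j\tau_j\ \text{ for all }j\ge1\text{ and }h\in D_j\big\}.
\]
The set $K$ is closed, convex and symmetric. Let $G$ be a standard Gaussian in $\R^m$. A slab of level $j$ contains $G$ with probability at least $1-e^{-\tau_j^2/2}=1-8^{-jg}\ge\exp(-2\cdot8^{-jg})$. By Lemma~\ref{lem:gauss}(i),
\[
\log\frac1{\Pr[G\in K]}\le\sum_{j\ge1}4^{jg}\delta^{-g}\cdot2\cdot8^{-jg}\le2\delta^{-g}.
\]
Let $\pi_K(G)$ be the point of $K$ nearest to $G$, and put $y(G):=\Pi\pi_K(G)$. This is an odd function of $G$. We have the orthogonal decomposition
\[
G-y(G)=(I-\Pi)G+\Pi\big(G-\pi_K(G)\big).
\]
The rank of $I-\Pi$ is at most $\delta^{-g}$, so Lemma~\ref{lem:gauss}(ii) gives
\begin{equation}\label{eq:gauss-norm}
\E\|G-y(G)\|_2^2\le\delta^{-g}+8\delta^{-g}=9\delta^{-g}.
\end{equation}

Following parents writes any $c\in N_J$ as $c_0+h_1+\cdots+h_J$ with $c_0\in N_0$ and $h_j\in D_j$. We have $\langle y(G),c_0\rangle=0$ and $\langle y(G),h_j\rangle=\langle\pi_K(G),\Pi h_j\rangle$. Since $\sum_{j\ge1}2^{-j}\sqrt j\le\sqrt2$,
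\[
|\langle y(G),c\rangle|\le\sum_{j\ge1}3r_j\tau_j\le3\sqrt{2\log8}\cdot\sqrt2\cdot\sqrt{g\delta}\le9\sqrt{g\delta}.
\]
Every $v\in V$ is a limit of such centers. Hence
\begin{equation}\label{eq:gauss-residual}
|\langle y(G),v\rangle|\le9\sqrt{g\delta}\qquad\text{for all }G\text{ and all }v\in V.
\end{equation}

Finally, the vector $\sign(G)$ is uniform on $\{\pm1\}^m$, and $\E[G\mid\sign(G)=\sigma]=\sqrt{2/\pi}\,\sigma$. Define
\[
\xi(\sigma):=\sqrt{\pi/2}\ \E\big[G-y(G)\mid\sign(G)=\sigma\big].
\]
Since $y$ is odd, $\E\,\xi(\sigma)=0$. Jensen's inequality and \eqref{eq:gauss-norm} give $\E\|\xi(\sigma)\|_2^2\le\frac{9\pi}2\delta^{-g}\le15\delta^{-g}$. Also $\sigma-\xi(\sigma)=\sqrt{\pi/2}\,\E[y(G)\mid\sign(G)=\sigma]$, so the last claim follows from \eqref{eq:gauss-residual} and $9\sqrt{\pi/2}\le12$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:transfer}}

\begin{proof}
For $i\in[d]$ and $A\subseteq\Gamma$, define $v_i(A)\in\R^m$ by
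\[
v_i(A)_r:=\frac{w_{ir}}2\big(\one_A(r,1)-\one_A(r,-1)\big).
\]
Write $\sigma_i=(\sigma_{i1},\ldots,\sigma_{im})$ and $Q^t_{-i}=\prod_{j\ne i}Q^t_j$. Differentiating the product \eqref{eq:path} gives
\begin{equation}\label{eq:derivative}
\frac{\mathrm d}{\mathrm dt}Q^t(F)=\sum_{i=1}^d\sum_{x_{-i}}Q^t_{-i}(x_{-i})\,\big\langle\sigma_i,v_i(F_{i,x_{-i}})\big\rangle .
\end{equation}

\xhdr{Splitting the derivative.}
Since $w_{ir}\le2/m$ and $|\Gamma|=2m$,
\[
\|v_i(A)\|_2^2\le\frac1m,\qquad
\|v_i(A)-v_i(A')\|_2^2\le\frac{2|A\triangle A'|}{m^2}=\frac4m\cdot\frac{|A\triangle A'|}{|\Gamma|}.
\]
Fix a line $(i,x_{-i})$. We claim that $V=\{v_i(F_{i,x_{-i}}):F\in\cG\}$ satisfies the hypothesis of Lemma~\ref{lem:localize} with $R=12/\sqrt m$. For $\rho>1/32$, one ball at the origin suffices. For $\rho\le1/32$, Lemma~\ref{lem:haussler} at scale $32\rho$ gives a cover by at most $\rho^{-g}$ balls of radius $\sqrt{128\rho/m}\le R\sqrt\rho$.

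Let $\xi^{i,x_{-i}}$ be the map that Lemma~\ref{lem:localize} provides for this line. The map is determined by the line, $w$ and $\delta$. It does not depend on $F$, on $t$, or on the realized signs. Replacing each $\sigma_i$ inside the inner products in \eqref{eq:derivative} by $\xi^{i,x_{-i}}(\sigma_i)$ changes the sum by at most $12dR\sqrt{g\delta}=144\,d\sqrt{g\delta/m}$.

Let $|t|<1$. For $x\in\Gamma^d$ write $x_i=(r_i,b_i)$, and define
\[
Y_i(x,\sigma_i):=\frac{b_i\,\xi^{i,x_{-i}}(\sigma_i)_{r_i}}{1+tb_i\sigma_{ir_i}} .
\]
By \eqref{eq:path}, the sum after the replacement equals $\sum_{x\in F}Q^t(x)\sum_iY_i(x,\sigma_i)$. Therefore
\begin{equation}\label{eq:split}
\max_{F\in\cG}\Big|\frac{\mathrm d}{\mathrm dt}Q^t(F)\Big|\le\sum_{x\in\Gamma^d}Q^t(x)\Big|\sum_{i=1}^dY_i(x,\sigma_i)\Big|+144\,d\sqrt{\frac{g\delta}m}.
\end{equation}

\xhdr{Orthogonality.}
Draw $\sigma$ uniformly and then draw $x\sim Q^t$. The pair $(x,\sigma)$ has probability
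\[
Q^0(x)\prod_{i=1}^d2^{-m}\big(1+tb_i\sigma_{ir_i}\big).
\]
The distribution $Q^0$ does not depend on $\sigma$, and the $i$-th factor sums to one over $\sigma_i$. So $x$ has law $Q^0$. Given $x$, the vectors $\sigma_1,\ldots,\sigma_d$ are independent, and $\sigma_i$ has density $1+tb_i\sigma_{ir_i}$ with respect to the uniform distribution. This density cancels the denominator of $Y_i$. Writing $\E_{\rm u}$ for expectation over a uniform $\sigma_i$, we get
\[
\E[Y_i\mid x]=b_i\,\E_{\rm u}\big[\xi^{i,x_{-i}}(\sigma_i)_{r_i}\big]=0,\qquad
\E[Y_i^2\mid x]\le\frac{\E_{\rm u}\big[\xi^{i,x_{-i}}(\sigma_i)_{r_i}^2\big]}{1-|t|}.
\]
Under $Q^0$, the index $r_i$ is independent of $x_{-i}$ and takes each value with probability at most $2/m$. Hence $\E Y_i^2\le30\,\delta^{-g}/(m(1-|t|))$. Given $x$, the variables $Y_i$ are independent and centered, so
\[
\E\Big|\sum_iY_i\Big|\le\Big(\sum_i\E Y_i^2\Big)^{1/2}\le\sqrt{\frac{30\,d\,\delta^{-g}}{m(1-|t|)}}.
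\]
The left side is the expectation over $\sigma$ of the first term on the right of \eqref{eq:split}. The quantity $Z_\cG(w,\sigma)$ is at most the integral of the left side of \eqref{eq:split} over $t\in(-1,1)$. Since $\int_{-1}^1(1-|t|)^{-1/2}\,\mathrm dt=4$ and $4\sqrt{30}\le22$, the lemma follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:confidence}}

\begin{proof}
Let $G=(G_{ij})_{i\in[d],j\in[m/2]}$ be a standard Gaussian vector, independent of the samples, and let $\Phi$ be the standard normal cdf. Define
\[
(u_{i,2j-1},\,u_{i,2j}):=\sqrt{2/m}\,\big(\cos(2\pi\Phi(G_{ij})),\ \sin(2\pi\Phi(G_{ij}))\big),
\]
and put $w_{ir}:=u_{ir}^2$ and $\sigma_{ir}:=\sign(u_{ir})$. The angles $2\pi\Phi(G_{ij})$ are independent and uniform on the circle. Hence $w$ is admissible, its rows are independent, and $\E w_{ir}=1/m$. By reflection symmetry in the two axes, $\sigma$ is uniform and independent of $w$.

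\xhdr{Symmetrization.}
Let $z_i(r,1)$ be the $i$-th coordinate of the $r$-th sample, and let $z_i(r,-1)\sim P_i$ be fresh ghost values. Because $P$ is a product distribution, all $2dm$ values are independent. For $b\in\{\pm1\}$ put
\[
P^{w,b}(F):=\sum_{r_1,\ldots,r_d\in[m]}\Big(\prod_{i=1}^dw_{ir_i}\Big)\,\one_F\big(z_1(r_1,b),\ldots,z_d(r_d,b)\big).
\]
Conditional on the true sample, $P^{w,1}(F)$ has mean $\widehat P(F)$ and $P^{w,-1}(F)$ has mean $P(F)$. Write $\Delta:=\sup_F|\widehat P(F)-P(F)|$, and let $\cG(z)$ be the pullback of $\cF$ along $z$. For $\lambda>0$,
\begin{equation}\label{eq:symmetrize}
\E e^{\lambda\Delta}\le\E\exp\Big(\lambda\sup_{F\in\cF}\big|P^{w,1}(F)-P^{w,-1}(F)\big|\Big)=\E\exp\big(\lambda Z_{\cG(z)}(w,\sigma)\big).
\end{equation}
The inequality is Jensen's. The equality holds because swapping $z_i(r,1)$ with $z_i(r,-1)$ whenever $\sigma_{ir}=-1$ does not change the law of $z$.

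\xhdr{The Lipschitz bound.}
Fix $z$. For distributions $Q,Q'$ on a finite set, the Cauchy--Schwarz inequality gives $\TV(Q,Q')\le\|\sqrt Q-\sqrt{Q'}\|_2$. If both are products and $\rho_i:=\langle\sqrt{Q_i},\sqrt{Q_i'}\rangle\in[0,1]$, then
\[
\big\|\sqrt Q-\sqrt{Q'}\big\|_2^2=2-2\prod_i\rho_i\le\sum_i(2-2\rho_i)=\sum_i\big\|\sqrt{Q_i}-\sqrt{Q_i'}\big\|_2^2 .
\]
In our parametrization $\sqrt{Q_i^{\pm1}(r,b)}=(\pm b\,u_{ir})^+$, and the map $s\mapsto(s^+,(-s)^+)$ is $1$-Lipschitz. So each of $Q^1$ and $Q^{-1}$ is a $1$-Lipschitz function of $u$, from Euclidean distance to total variation distance. Since $2\pi\Phi$ is $\sqrt{2\pi}$-Lipschitz, $u$ is a $\sqrt{4\pi/m}$-Lipschitz function of $G$. Therefore $Z_{\cG(z)}(w,\sigma)$ is a $\sqrt{16\pi/m}$-Lipschitz function of $G$.

Conditioning on $w$ shows that its mean is at most $B$, for every $z$. Lemma~\ref{lem:gauss}(iii) and \eqref{eq:symmetrize} now give $\E e^{\lambda\Delta}\le\exp(\lambda B+8\pi\lambda^2/m)$. Markov's inequality with $\lambda=ms/(16\pi)$ yields
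\[
\Pr[\Delta>B+s]\le\exp\!\big(-ms^2/(32\pi)\big).
\]
Since $\sqrt{32\pi}\le11$, the lemma follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:testing}}

\begin{proof}
View $\Theta^n$ as a subset of $\{\pm1\}^{nk}$. Then $\langle S_\bt,S_{\bt'}\rangle=\frac1{nk}\sum_{i,y}\theta_i(y)\theta_i'(y)$. By Hoeffding's inequality, for each $\bt$ at most $2^{nk}e^{-nk/8}$ sign vectors $\bt'$ make this average larger than $1/2$. Also $|\Theta|\ge\frac12\binom k{k/2}\ge2^k/(2k+2)$, and $2k+2\le e^{k/16}$ for $k\ge100$. Greedy selection therefore gives a set $\mathcal V\subseteq\Theta^n$ with
\[
\log|\mathcal V|\ge\frac{nk}{16},\qquad\langle S_\bt,S_{\bt'}\rangle\le\frac12\quad\text{for distinct }\bt,\bt'\in\mathcal V.
\]

Set $\tau:=10\eps/|\kappa|\le1$ and $\eta:=\tau/\sqrt n$. Let $P_\bt$ be the product distribution with density $p_\bt(x)=\prod_{i\le n}(1+\eta\theta_i(x_i))$ with respect to the uniform distribution $\mu$ on $[k]^d$. Expanding the product gives
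\[
\|p_\bt-1\|^2=(1+\eta^2)^n-1\le2\tau^2,\qquad\langle S_\bt,p_{\bt'}\rangle=\tau\langle S_\bt,S_{\bt'}\rangle .
\]
For distinct $\bt,\bt'\in\mathcal V$, the function $p_\bt-p_{\bt'}$ has mean zero and depends only on the first $n$ coordinates. Hence
\[
|\langle f_\bt,p_\bt-p_{\bt'}\rangle|=|\langle\bar f_\bt-a,p_\bt-p_{\bt'}\rangle|
\ge\frac{|\kappa|\tau}2-\frac{|\kappa|}{10}\cdot2\sqrt2\,\tau>\frac{|\kappa|\tau}5=2\eps .
\]
Since $f_\bt$ is a convex combination of indicators, some $F\in\cF$ has $|P_\bt(F)-P_{\bt'}(F)|>2\eps$. So estimates that are accurate to within $\eps$ on all of $\cF$ identify $\bt$ within $\mathcal V$.

Draw $\bt$ uniformly from $\mathcal V$. In each coordinate the KL divergence is at most the $\chi^2$ divergence, so $\KL(P_\bt\|\mu)\le n\eta^2=\tau^2$. The mutual information between $\bt$ and the $m$ samples is thus at most $m\tau^2$. The estimator identifies $\bt$ with probability at least $2/3$, so Fano's inequality \citep{CT2006} gives $\frac23\log|\mathcal V|\le m\tau^2+\log2$. Since $nk\ge100$,
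\[
m\tau^2\ge\frac{nk}{24}-\log2\ge\frac{nk}{30}.
\]
Substituting the value of $\tau$ proves the lemma.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:boxes}}

\begin{proof}
Fix $\bt\in\Theta^d$ and put $\Lambda(x):=\prod_{i=1}^du_{\theta_i}(x_i)$. Expanding the product gives $\Lambda=\sum_Bc_B\one_B$, where $B$ ranges over the $\cH$-boxes and $c_B\ge0$. Select each box $B$ independently with probability $1-e^{-c_B}$, and let $F\in\cF_\cH$ be the complement of the union of the selected boxes. Then
\[
f_\bt(x):=\Pr[x\in F]=\prod_{B\ni x}e^{-c_B}=e^{-\Lambda(x)}
\]
is a convex combination of indicators of members of $\cF_\cH$.

Write $\omega:=\beta\sqrt d=1/200$ and $\varphi_i(x):=u_{\theta_i}(x_i)-1$. Each $\varphi_i$ has mean zero and $\|\varphi_i\|^2\le(1.02\beta)^2\le2\omega^2/d$. The products $\prod_{i\in I}\varphi_i$ for $I\subseteq[d]$ are mutually orthogonal, so
\[
\Big\|\Lambda-1-\sum_i\varphi_i\Big\|^2\le\sum_{j\ge2}\frac{(2\omega^2)^j}{j!}\le4\omega^4 .
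\]
The functions $\varphi_i(x)-\beta\theta_i(x_i)$ are also mutually orthogonal, so $\|\sum_i\varphi_i-\omega S_\bt\|\le\omega/50$. Together,
\begin{equation}\label{eq:intensity}
\|\Lambda-1-\omega S_\bt\|\le\omega/50+2\omega^2 .
\end{equation}

Let $\psi(s):=e^{-s}$ for $s\ge0$ and $\psi(s):=1-s$ for $s<0$. Both $\psi$ and $\psi'$ are $1$-Lipschitz, and $f_\bt=\psi(\Lambda)$ because $\Lambda\ge0$. Taylor's formula at $s=1$ gives
\[
\big\|\psi(1+\omega S_\bt)-e^{-1}+e^{-1}\omega S_\bt\big\|\le\frac{\omega^2}2\|S_\bt^2\|\le\omega^2 .
\]
We have $\kappa=-\omega/e$. Combining the last display with \eqref{eq:intensity},
\[
\|f_\bt-e^{-1}-\kappa S_\bt\|\le\frac\omega{50}+3\omega^2=0.035\,\omega\le\frac\omega{10e}=\frac{|\kappa|}{10}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:flats}}

\begin{proof}
Set $\zeta:=1/400$, and note that $10/(\zeta^2\beta^2)=4000^3\,d$. Put $q_0:=e\,(4000^3\,d)^{1/g}$. By Bertrand's postulate there is a prime $q\in[q_0,2q_0]$. Since $g\ge3$ and $d\ge110^6$,
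\begin{equation}\label{eq:parameters}
q^g\ge\frac{10\,e^g}{\zeta^2\beta^2},\qquad q\le22000\,d^{1/g},\qquad\beta q\le110\,d^{-1/6}\le1 .
\end{equation}
Let $k$ be the largest even integer with $k\le g/(\beta^2q)$. We have $g/(\beta^2q)\ge1.8\,g\,d^{1-1/g}$, so $k\ge g\,d^{1-1/g}\ge100$.

Choose $v_1,\ldots,v_k$ independently and uniformly from $\Fq^g$. Fix a set $\mathcal L$ of $N:=q^{g-1}$ pairwise linearly independent linear forms on $\Fq^g$, for instance those whose first coefficient is $1$. Define
\[
H_\ell:=\{y\in[k]:\ell(v_y)=0\},\qquad\cH:=\{H_\ell:\ell\in\mathcal L\}.
\]

\xhdr{The dimension bounds.}
Every intersection of members of $\cH$ has the form $\{y:v_y\in E\}$ for a subspace $E$. If some $v_y$ lies in the span of other vectors, then no subspace contains those vectors and omits $v_y$. So a shattered set of indices has linearly independent vectors, and $\LVC(\cF_\cH)\le g$. A section that contains $g$ indices with independent vectors has $E=\Fq^g$ and equals $[k]$. Once $[k]$ is deleted, no set of size $g$ is shattered. These statements hold for every choice of $v_1,\ldots,v_k$.

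\xhdr{Weighting the hyperplanes.}
Fix a balanced $\theta$. We show that $\cH$ represents $\theta$ with probability at least $1/2$. By averaging, some choice of $v_1,\ldots,v_k$ then represents at least half of all balanced functions, which proves the lemma.

Put $p:=1/q\le1/2$. Each $H_\ell$ contains each $y$ independently with probability $p$. The random sets $H_\ell$ are pairwise independent, because $(\ell(v),\ell'(v))$ is uniform on $\Fq^2$ for distinct $\ell,\ell'\in\mathcal L$ and uniform $v$. Define
\[
p_y:=p-(1-p)\beta\theta(y),\qquad W(H):=\prod_{y\in H}\frac{p_y}p\ \prod_{y\notin H}\frac{1-p_y}{1-p}.
\]
By \eqref{eq:parameters} we have $\beta\le p$, so $p_y\in[0,2p]$ and $W\ge0$. The function $W$ is the likelihood ratio of the law that includes each $y$ independently with probability $p_y$. For $H=H_\ell$ this gives $\E W(H)=1$ and $\E[W(H)\one_H(y)]=p_y$. For the second moments,
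\[
\E W(H)^2=\prod_y\Big(1+\frac{(p_y-p)^2}{p(1-p)}\Big)=\big(1+\beta^2(q-1)\big)^k\le e^g,
\qquad
\E\big[W(H)^2\one_H(y)\big]\le\frac{p_y^2}p\,e^g\le4p\,e^g .
\]
Let
\[
\overline W:=\frac1N\sum_{\ell\in\mathcal L}W(H_\ell),\qquad
\nu(y):=\frac1N\sum_{\ell\in\mathcal L}W(H_\ell)\one_{H_\ell}(y)-p_y .
\]
Pairwise independence gives $\E(\overline W-1)^2\le e^g/N$ and $\E\|\nu\|^2\le4p\,e^g/N$. By Markov's inequality, $\beta^2\le p$ and \eqref{eq:parameters},
\[
\Pr\big[|\overline W-1|>\zeta\ \text{ or }\ \|\nu\|>\zeta\beta\big]
\le\frac{e^g}{N\zeta^2}+\frac{4p\,e^g}{N\zeta^2\beta^2}\le\frac{5\,e^g}{q^g\zeta^2\beta^2}\le\frac12 .
\]

\xhdr{Normalization.}
Suppose that $|\overline W-1|\le\zeta$ and $\|\nu\|\le\zeta\beta$. Let $\bar\nu$ be the mean of $\nu$. The function
\[
\widetilde u(y):=\frac1N\sum_{\ell\in\mathcal L}W(H_\ell)\one_{H_\ell^c}(y)=\overline W-p+(1-p)\beta\theta(y)-\nu(y)
\]
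has mean $A:=\overline W-p-\bar\nu$. We have $|A-(1-p)|\le2\zeta$, so $A\ge0.49$. Thus $u_\theta:=\widetilde u/A$ is a nonnegative combination of the indicators $\one_{H_\ell^c}$ and has mean one. Moreover,
\[
\|u_\theta-1-\beta\theta\|=\frac{\|(1-p-A)\beta\theta-(\nu-\bar\nu)\|}A\le\frac{3\zeta\beta}{0.49}\le\frac\beta{50}.
\]
So $\cH$ represents $\theta$.
\end{proof}

\section{Proofs for Section~\ref{sec:one}}

\subsection{Proof of Lemma~\ref{lem:dither}}

\begin{proof}
Since $n$ and $k$ are even, $T_\bt$ takes integer values. Fix a line. On it, $U$ is a bijection onto $\{0,\ldots,k-1\}$, and $T_\bt$ takes values in $\{t,t+1\}$ for some integer $t$. Points of the line with $U<t$ belong to $F_\bt$, points with $U>t$ do not, and at most one point has $U=t$. So the section is an initial segment in the order given by $U$. This order does not depend on $\bt$. The section class is therefore a chain, and a chain has VC dimension at most one.

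Since $n<d$, the value $U(x)$ is uniform given $x_1,\ldots,x_n$. Hence $\bar f_\bt$ equals $T_\bt/k=\frac12+\kappa S_\bt$ clipped to $[0,1]$. The inequality $(s-\frac12)^+\le s^2/2$ gives
\[
\Big\|\bar f_\bt-\frac12-\kappa S_\bt\Big\|=\Big\|\Big(\kappa|S_\bt|-\frac12\Big)^+\Big\|\le\frac{\kappa^2}2\|S_\bt^2\|\le\kappa^2\le\frac\kappa{10}.\qedhere
\]
\end{proof}

\subsection{Proof of Corollary~\ref{cor:near}}

\begin{proof}
Pullbacks of a nearly $g$-dimensional family are nearly $g$-dimensional. The proof of Lemma~\ref{lem:transfer} uses the dimension only to cover each section class at scale $\rho\in(0,1]$ by at most $(32/\rho)^g$ sets. With one exceptional set, Lemma~\ref{lem:haussler} gives a cover of size at most $(30/\rho)^g+1\le(32/\rho)^g$. So the bound of Theorem~\ref{thm:upper} holds unchanged.

For $g=1$, the lower bound follows from Theorem~\ref{thm:one}. For $g\ge2$ and $d\ge110^6$, Lemma~\ref{lem:flats} with $g+1$ in place of $g$ gives a nearly $g$-dimensional family with $k\ge g\,d^{1-1/(g+1)}$. By Lemmas~\ref{lem:testing} and~\ref{lem:boxes}, it requires $\Omega(dk/\eps^2)$ samples. Lemma~\ref{lem:baseline} covers smaller $d$ and the confidence term.
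\end{proof}

\section{Proof of Lemma~\ref{lem:baseline}}\label{app:baseline}

\begin{proof}
On $\{0,1\}^d$, take the family with the single event $\{x:x_1=1\}$. Let the first coordinate be Bernoulli with mean $\frac12+2\eps$ or $\frac12-2\eps$, and let the other coordinates be uniform. The KL divergence between the two distributions is at most $(4\eps)^2/(\frac14-4\eps^2)\le65\eps^2$. An $(\eps,\gamma)$-accurate estimator distinguishes them with both error probabilities at most $\gamma$. For $\gamma\le1/3$, the data-processing inequality gives
\[
65\,m\eps^2\ge(1-2\gamma)\log\frac{1-\gamma}\gamma\ge\frac16\log\frac1\gamma .
\]
This proves the confidence term, and it proves the whole bound when $g<100$.

For $g\ge100$, let $k$ be the largest even integer with $k\le g$, and let $\cF=\{A\times[k]^{d-1}:A\subseteq[k]\}$. Then $\LVC(\cF)\le g$. Lemma~\ref{lem:testing} applies with $n=1$, $a=\kappa=\frac12$ and $f_\theta(x)=(1+\theta(x_1))/2$, and it gives $m=\Omega(g/\eps^2)$. Since $m^*$ is at least the larger of the two bounds, it is at least half of their sum.
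\end{proof}

\end{document}
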